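\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}

\begin{document}

\title{\Large Split-sample Rademacher suprema and the exact order of the risk in function learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a data dependent bound on the risk of consistent estimates that never exceeds the local Rademacher bound of Koltchinskii and Panchenko. We prove that it is minimax optimal, up to numerical constants, for each individual class of functions, at all sample sizes and confidence levels. For each concept class we determine the order of the largest risk of a consistent estimate. It is given by a weighted count of labelings, which closes the logarithmic gap between the known upper and lower bounds. Finally, under every single distribution, the bound computed from $m^2$ observations is as good as any valid bound computed from $m$ observations, and no bound has this property with a smaller exponent.
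\end{abstract}

\section{Split-sample Rademacher suprema and bounds on the risk: main results}

Let $\F$ be a countable class of measurable functions from a measurable space $S$ into $[0,1]$, and let $X_1,\dots,X_n$ be independent with an unknown common distribution $P$. One observes these points with the labels $Y_j=f_0(X_j)$, where the target $f_0\in\F$ is unknown. An estimate $\hat f_n\in\F$ is \emph{consistent} if it reproduces all the labels, and its \emph{risk} is $P|\hat f_n-f_0|$. As in \cite{KP}, we replace $\F$ by the class $\{|f-f_0|:f\in\F\}$, whose values on the sample are known. Thus $f_0\equiv0\in\F$ from now on, and the results hold for each target separately. Countability serves only to ensure measurability, and we drop it in examples.

The largest risk of a consistent estimate is
$$
\rho_n:=\sup\{Pf: f\in\F,\ f(X_1)=\dots=f(X_n)=0\}.
$$
Its worst case behavior is described by
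$$
\bar\rho_n:=\sup_P\E\rho_n,\qquad
q_n(\delta):=\sup_P\,\inf\{r\ge0:\PP(\rho_n>r)\le\delta\},\qquad q_n:=q_n(1/2).
$$
We call a possibly randomized function $\beta$ of the sample a \emph{$\delta$-valid bound} if $\PP(\rho_n>\beta)\le\delta$ for all $P$. The letters $c,C$ denote positive numerical constants, $\asymp$ means equality up to such constants, and $[n]=\{1,\dots,n\}$.

Let $P_n$ be the empirical measure and let $R_nf=n^{-1}\sum_i\eps_if(X_i)$, where the $\eps_i$ are independent Rademacher signs. Given $\eps>0$, Koltchinskii and Panchenko \cite{KP} set $\bar r_0^n=1$ and
$$
\bar r^n_{k+1}=\Bigl(\bar K_1\sup\{|R_nf|:f\in\F,\ P_nf\le2\bar r_k^n\}+\bar K_2\sqrt{\bar r_k^n\eps}+\bar K_3\eps\Bigr)\wedge1,
$$
with constants that satisfy $\bar K_1\ge2$, $\bar K_2\ge5$, $\bar K_3\ge9$. Their main theorem says that the risk of a consistent estimate exceeds $\bar r_N^n$ with probability at most $2Ne^{-n\eps/2}$. The method was developed further in \cite{BBM,Kol}, and refined bounds for concept classes were obtained in \cite{GK,Han,ZH}. These bounds are known to be sharp for particular classes. Our aim is a bound that is provably sharp for every class.

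We keep only those functions on which the Rademacher process has no cancellation. Define
$$
Z_n:=\sup\{P_nf: f\in\F,\ R_nf=P_nf\},\qquad
\hat r_n:=\bigl(2Z_n+5\sqrt{Z_n\eps}+9\eps\bigr)\wedge1 .
$$
In the original notation, $Z_n$ is the largest empirical error of a function that fits all the labels with $\eps_i=-1$. The statistic is a variant of familiar ones. It goes back to the double sample of Vapnik and Chervonenkis \cite{VC}, and it is related to the maximum discrepancy \cite{BBL} and to offset Rademacher processes \cite{LRS,ZH}. Its validity is elementary.

\begin{theorem}
For all $P$,
$$
\PP(\rho_n>\hat r_n)\le2e^{-n\eps/2}.
$$
Moreover, $\hat r_n\le\bar r_k^n$ for all $k\ge0$, all samples and all signs.
\end{theorem}

In particular, $\hat r_n$ inherits the entropy bounds proved for $\bar r_N^n$ in \cite{KP}. It can also be much smaller.

\medskip
{\bf Example 1. Classes on which localization fails}. Let $P$ be Lebesgue measure on $S=[0,1]$, and let $B=[0,1/10]$. Let $\F$ consist of $0$ and the indicators of $B\cup D$ with $D$ finite. With probability $1-(19/20)^n$ some observation with a negative sign falls in $B$, and then $\hat r_n\le9\eps$. On the other hand, if $P_n(B)\le1/6$, then $\sup_\F|R_nf|\ge\frac12P_n(B^c)-P_n(B)\ge\frac14$, so $\bar r_k^n\ge1/2$ for all $k$.

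For real valued classes the loss can persist in the worst case over $P$. Let $\F$ consist of $0$ and all functions with at most one zero. Then $\bar\rho_n\le\max_{0\le p\le1}p^{n-1}(1-p)\le1/n$, whereas $\bar r_k^n=1$ for all $k$ under Lebesgue measure.

\medskip
Our main result is a converse to Theorem 1. For $x=(x_1,\dots,x_n)\in S^n$, define $q_n(x)$ in the same way as $q_n$, but with the supremum restricted to distributions concentrated on $\{x_1,\dots,x_n\}$. Write $\PP_\eps,\E_\eps$ for probability and expectation over the signs.

\begin{theorem}
For every class $\F$, every sample $x\in S^n$ and every $r\ge35\,q_n(x)$,
$$
\PP_\eps(Z_n>r)\le17e^{-nr/24}.
$$
\end{theorem}

Thus $Z_n$ is large only if some distribution on the observed points has a comparably large median risk, at the same sample size. To state the consequences we normalize the class by assuming
\begin{equation}\label{norm}
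\sup\{f(y): y\in S,\ f\in\F,\ f\text{ has a zero in }S\}=1 .
\end{equation}
If this supremum is $0$, then $\rho_n=0$. Otherwise one obtains (\ref{norm}) by discarding the functions without zeros, which are never consistent, and rescaling. A class of indicators satisfies (\ref{norm}) as soon as it contains a nonconstant function.

\begin{corollary}
Assume (\ref{norm}). For $0<\delta\le1/2$ put
$$
\Delta_n(\delta):=\Bigl(q_n+\frac{\log(1/\delta)}n\Bigr)\wedge1,\qquad \eps:=\frac2n\log\frac2\delta .
$$
\begin{enumerate}
\item[(i)] The bound $\hat r_n$ is $\delta$-valid, and $\PP(\hat r_n>C\Delta_n(\delta))\le\delta$ for all $P$.
\item[(ii)] Let $\delta\le1/4$, and let $\beta$ be any $\delta$-valid bound, even one designed for the given class and target. Then $\PP(\beta\ge c\Delta_n(\delta))\ge1/4$ for some $P$.
\item[(iii)] $q_n(\delta)\asymp\Delta_n(\delta)$ and $q_n\asymp\bar\rho_n\asymp\sup_{x\in S^n}\E_\eps Z_n$.
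\end{enumerate}
\end{corollary}

Next we compute these quantities by counting. For $0\le t<1$ and $y\in S^m$, let $\T_t(y)$ be the family of sets $A\subset[m]$ for which some $f\in\F$ satisfies $f(y_i)>t$ for $i\in A$ and $f(y_i)=0$ for $i\notin A$. Put
$$
\Gamma_n(t):=\max_{m\le n}\ \max_{y\in S^m}\ \log\sum_{A\in\T_t(y)}2^{-|A|}.
$$
For a class of indicators nothing depends on $t$, and we write $\T(y)$ and $\Gamma_n$. The sum is then the expected number of labelings of $y_1,\dots,y_m$ that agree with the target on a random half of these points.

\begin{theorem}
For every class $\F$ and every $n$,
$$
\frac1{240n}\Bigl(\sup_{0\le t<1}t\,\Gamma_n(t)-75\Bigr)\le\bar\rho_n\le\frac{10}n\int_0^1\Gamma_n(t)\,dt .
$$
In particular, for every class of indicators satisfying (\ref{norm}) and all $\delta\le1/2$,
\begin{equation}\label{exact}
\bar\rho_n\asymp\frac{\Gamma_n}n,\qquad q_n(\delta)\asymp\frac{\Gamma_n+\log(1/\delta)}n\wedge1 .
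\end{equation}
\end{theorem}

{\bf Example 2. Learning a concept from a VC-class}. Let the class have VC-dimension $d\le n$. It was shown in \cite{KP} that $\bar r_N^n$ is of order at most $d\log n/n$, apart from the confidence term. Formula (\ref{exact}) tells how much of the logarithm belongs to a given class. For half-lines the sets in $\T(y)$ form two chains, so $\Gamma_n\le\log3$. For the class of sets with at most one point in an infinite space, with empty target, $\Gamma_n=\log(1+n/2)$. Both classes have $d=1$.

In terms of the star number $\mathbf s$, Hanneke \cite{Han} proved that
$$
c\,\frac{d+\log(\mathbf s\wedge n)}n\le\sup_{f_0}\bar\rho_n\le C\,\frac dn\log\frac{e(\mathbf s\wedge n)}d ,
$$
and the pair $(d,\mathbf s)$ does not determine the rate \cite{Han,ZH}. He asked for necessary and sufficient conditions under which all consistent estimates attain the optimal rate $(d+\log(1/\delta))/n$. By (\ref{exact}), this happens if and only if $\sup_{f_0}\sup_n\Gamma_n=O(d)$.

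The closest earlier result is due to Zhivotovskiy and Hanneke \cite{ZH}. Let $\gamma_n$ be the supremum of the numbers $\gamma\ge0$ with the following property: for some $y\in S^n$ and $s\ge\gamma$, the family $\T(y)$ contains at least $e^\gamma$ sets of size at most $s$ whose pairwise symmetric differences have size at least $s/2$. Up to conventions, $\sup_{f_0}\gamma_n$ is their fixed point of the local empirical entropy in the noiseless case. They bound $n\sup_{f_0}\bar\rho_n$ by a constant times $1+\sup_{f_0}\gamma_n$. Their matching lower bound requires label noise and a regularity assumption on the class. We show that in the noiseless case their upper bound is sharp for every class.

\begin{proposition}
For every class of indicators, $\gamma_n\le64\,n\bar\rho_n+6$.
\end{proposition}

For real valued classes, Sauer's lemma gives $\Gamma_n(t)\le d_t\log(en/d_t)$ when $1\le d_t\le n$, where $d_t$ is the scaled graph dimension of \cite{AHKKV}. The resulting upper bound also follows from the $\eps$-net theorem for partial concept classes \cite{BCT}. For such classes the two sides of Theorem 3 need not match. The next example shows that this cannot be repaired, so the exact order has to be read from Corollary 1(iii).

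\medskip
{\bf Example 3. Functions with many scales}. Let $S$ be the disjoint union of a point $y_0$ and sets $S_0,\dots,S_J$ with $|S_j|=2^j$, and let $n\ge2^{J+1}$. Let $\F_1$ consist of the functions $2^{-j}I_A$ with $A\subset S_j$, and let $\F_2$ consist of the sums $\sum_j2^{-j}I_{A_j}$ with $A_j\subset S_j$. Both classes have $\Gamma_n(t)\asymp t^{-1}\wedge2^J$.

For $\F_2$, Lemma 1 below with weight $\log2$ on each point other than $y_0$, together with Theorem 3, gives $n\bar\rho_n\asymp J+1$. For $\F_1$ we have $nZ_n\le\max_j2^{-j}\sum_{y\in S_j}\xi_y$, where $\xi_y$ is the multiplicity of $y$ in the sample if all its copies have positive signs, and $\xi_y=0$ otherwise. Given the sample, the $\xi_y$ are independent, with means at most $1/2$ and variances at most $2$. Hence $n\E_\eps Z_n\le\frac12+\sum_j2^{(1-j)/2}$, and $n\bar\rho_n\asymp1$. So each side of Theorem 3 can give the true order.

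\medskip
Finally, one would like a valid bound that is within a constant of every other valid bound under every single distribution. No such bound exists, but $\hat r_n$ comes essentially as close as possible. Note that $\hat r_n\le3Z_n+16\eps$.

\begin{theorem}
(a) Let $\beta$ be a $\delta$-valid bound based on $m$ observations, and let $n\ge m^2\vee4m$. Then, for all $P$ and $r$,
$$
\PP(Z_n>r)\le\PP(\beta>r)+2\delta+e^{-n/8}.
$$
(b) Let $1\le\alpha<2$ and $0<\eta<1/10$. For all large $m$ there is a VC-class with the following property. For every $\frac1{10}$-valid bound $\beta$ based on $n\le m^\alpha$ observations, there are a distribution $P$ and a $\frac1{10}$-valid bound $\beta'$ based on $m$ observations such that, under $P$,
$$
\PP(\beta>1/2)\ge4/5,\qquad\PP(\beta'\le5\eta)\ge4/5 .
$$
\end{theorem}

Theorem 4 parallels the work of Dughmi and Pour \cite{DP}, who found a quadratic increase of the sample size when a learning algorithm competes with guarantees that can be certified from unlabeled data.

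\section{Proofs of the main results}

The lower bounds on the risk use planting. We hide a random set in random noise, and then draw a second set from its posterior distribution. This device comes from the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}; see also \cite{ALWZ,Rao,PP}. There the second set lies only partly inside the noise, and iterating the argument costs a logarithmic factor. Here we may choose $P$, and we give no mass to the planted set. The second set then avoids the sample after a single step. The random weights in the proof of Theorem 3 were suggested by Sudakov minoration for exponential processes \cite{Tal}.

We use the following Chernoff bound. If $G$ is a sum of independent $[0,1]$-valued variables and $\E G=a>0$, then
\begin{equation}\label{chernoff}
\PP(G\le a-u)\le e^{-u^2/(2a)},\qquad u\ge0 .
\end{equation}
The first lemma turns weights into a distribution.

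\begin{lemma}
Let $y_0,y_1,\dots,y_m\in S$, and let $w_1,\dots,w_m\ge0$ satisfy $\sum_iw_i\le4n$. Let the random set $T\subset[m]$ contain each $i$ independently with probability $e^{-w_i}$, and put
$$
V:=\sup\Bigl\{\sum_{i=1}^mw_if(y_i): f\in\F,\ f(y_0)=0,\ f(y_i)=0\text{ for }i\in[m]\setminus T\Bigr\}.
$$
There are a distribution $P$ on $\{y_0,\dots,y_m\}$ and a coupling under which $4n\rho_n\ge V$ with probability at least $1-1/(20n)$. In particular, $\E V\le4n\bar\rho_n+1/5$.
\end{lemma}

{\bf Proof}. Let $I_1,I_2,\dots$ be independent, equal to $i\in[m]$ with probability $w_i/(4n)$ and to $0$ otherwise. Put $X_k=y_{I_k}$. Let $N$ be an independent Poisson variable with mean $4n$. The set $T=[m]\setminus\{I_1,\dots,I_N\}$ has the required law. If $N\ge n$, every function in the definition of $V$ vanishes at $X_1,\dots,X_n$ and has $4nPf=\sum_iw_if(y_i)$. Also
$$
\PP(N<n)\le4^{n-1}\E4^{-N}=4^{n-1}e^{-3n}\le\frac1{20n}.
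$$
The last assertion follows because $V\le4n$. \hfill$\Box$

\medskip
For $W\subset[n]$, let $\F_W$ be the set of $f\in\F$ that vanish at $X_i$ for all $i\notin W$. Then $Z_n=\sup_{f\in\F_W}P_nf$ for $W=\{i:\eps_i=1\}$.

\begin{lemma}
Let $W$ be independent of the sample and contain each index with probability $p$. Then $p\,\E\rho_n\le\E\sup_{f\in\F_W}P_nf$.
\end{lemma}

{\bf Proof}. Condition on $W$ and $(X_i)_{i\notin W}$, which determine $\F_W$. Each $f\in\F_W$ has conditional expectation of $P_nf$ equal to $n^{-1}|W|Pf$. Hence the right-hand side is at least $n^{-1}\E\bigl(|W|\sup_{\F_W}Pf\bigr)\ge n^{-1}\E(|W|\rho_n)=p\,\E\rho_n$. \hfill$\Box$

\medskip
{\bf Proof of Theorem 1}. Let $W=\{i:\eps_i=1\}$ and $\tau>0$. Let $f^*$ be the first element of $\F_W$, in a fixed enumeration of $\F$, with $a:=Pf^*\ge\sup_{\F_W}Pf-\tau$. Then $\rho_n\le a+\tau$.

Given $W$ and $(X_i)_{i\notin W}$, the variable $nP_nf^*$ is a sum of $|W|\le n$ independent terms with mean $a$. By (\ref{chernoff}) and Hoeffding's inequality, with probability at least $1-2e^{-n\eps/2}$ we have both
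$$
nP_nf^*\ge|W|a-n\sqrt{a\eps}\qquad\text{and}\qquad|W|\ge\tfrac n2(1-\sqrt\eps).
$$
Since $Z_n\ge P_nf^*$ and $a\le\sqrt a$, these give $a\le2Z_n+3\sqrt{a\eps}$. Therefore $\sqrt a\le\sqrt{2Z_n}+3\sqrt\eps$, and
$$
a\le2Z_n+3\sqrt{2Z_n\eps}+9\eps .
$$
So $a\le\hat r_n$, and the first assertion follows by letting $\tau\downarrow0$.

Next, $Z_n\le\hat r_n\le1=\bar r_0^n$. Suppose $\hat r_n\le\bar r_k^n$. Every $f\in\F_W$ satisfies $R_nf=P_nf\le Z_n\le\bar r_k^n$. Hence the supremum in the definition of $\bar r_{k+1}^n$ is at least $Z_n$, and $\bar r^n_{k+1}\ge\hat r_n$. \hfill$\Box$

\medskip
{\bf Proof of Theorem 2}. We may assume $0<r<1$. Let $\mu$ be the uniform measure on the subsets of $[n]$. Let $\W$ be the family of sets $W$ for which some $f_W\in\F$ vanishes at $x_i$ for $i\notin W$ and has $\sum_if_W(x_i)>nr$. Then $\PP_\eps(Z_n>r)=\mu(\W)$. Put $\W_j=\{W\in\W:j\notin W\}$. We claim that
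\begin{equation}\label{claim}
\mu(\W_j)<4e^{-nr/24}\qquad\text{for all }j\in[n].
\end{equation}
This is enough, since by Hoeffding's inequality
$$
\mu(\W)\le\mu(|W|>3n/4)+\frac4n\sum_j\mu(\W_j)\le e^{-n/8}+16e^{-nr/24}\le17e^{-nr/24}.
$$

Suppose that (\ref{claim}) fails for some $j$. Let $U\sim\mu(\cdot\,|\,\W_j)$ and $D\sim\mu$ be independent, and put $O=U\cup D$. Let $U'$ be a conditionally independent copy of $U$ given $O$. Set
$$
G:=\sum_{i\notin U}f_{U'}(x_i).
$$

To describe the posterior, suppose for a moment that $U$ has law $\mu$. Let $\lambda$ be the law of $O$ in that case, and let $\kappa_o$ be the law of $U$ given $O=o$. Under $\kappa_o$, each element of $o$ belongs to $U$ independently with probability $2/3$. In the actual model, Bayes' formula shows that $U$ has conditional law $\kappa_o(\cdot\,|\,\W_j)$ given $O=o$, and that
$$
\PP(O=o)=\lambda(o)\,\frac{\kappa_o(\W_j)}{\mu(\W_j)} .
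$$
Fix $O=o$ and $U'=u'\subset o$. Under $\kappa_o$, the variable $G$ is a sum of independent $[0,1]$-valued terms, and its mean is $\frac13\sum_if_{u'}(x_i)>nr/3$. By (\ref{chernoff}), $\kappa_o(G\le nr/6)\le e^{-nr/24}$. Summing over the possible values of $O$, we obtain
$$
\PP(G\le nr/6)\le\sum_o\lambda(o)\,\frac{\kappa_o(\W_j)}{\mu(\W_j)}\cdot\frac{e^{-nr/24}}{\kappa_o(\W_j)}\le\frac{e^{-nr/24}}{\mu(\W_j)}\le\frac14 .
$$

The function $f_{U'}$ vanishes at $x_j$ and at every $x_i$ with $i\notin U\cup D$. Since $U$ and $D$ are independent, there is a fixed set $u$ such that, with probability at least $3/4$, some $f\in\F$ vanishes at $x_j$ and at all $x_i$ with $i\notin u\cup D$, and has $\sum_{i\notin u}f(x_i)>nr/6$.

Apply Lemma 1 with $y_0=x_j$, $y_i=x_i$, $w_i=0$ for $i\in u$, and $w_i=\log2$ for $i\notin u$. Then $T$ has the law of $u\cup D$. We get a distribution on $\{x_1,\dots,x_n\}$ under which
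$$
\rho_n>\frac{r\log2}{24}>\frac r{35}\ge q_n(x)
$$
with probability at least $3/4-1/20>1/2$. This contradicts the definition of $q_n(x)$ and proves (\ref{claim}). \hfill$\Box$

\medskip
{\bf Proof of Corollary 1}. Validity follows from Theorem 1. By Theorem 2, $Z_n\le35q_n\vee\frac{24}n\log\frac{17}\delta$ with probability at least $1-\delta$. Since $\hat r_n\le(3Z_n+16\eps)\wedge1$, this proves (i). Applying (i) with $\delta/2$ gives $q_n(\delta)\le C\Delta_n(\delta)$.

By (\ref{norm}) there are $f,y_0,y_1$ with $f(y_0)=0$ and $f(y_1)\ge1/2$. Let $P$ give mass $1-\eta$ to $y_0$ and mass $\eta$ to $y_1$, where $(1-\eta)^n=\sqrt\delta$. Then $\eta\asymp n^{-1}\log(1/\delta)\wedge1$. With probability $\sqrt\delta>\delta$ all observations equal $y_0$, and then $\rho_n\ge\eta/2$. Hence $q_n(\delta)\ge q_n\vee\eta/2\ge c\Delta_n(\delta)$. Taking $\delta=1/2$ also gives
\begin{equation}\label{floor}
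q_n\ge c/n .
\end{equation}

Let $\beta$ be $\delta$-valid with $\delta\le1/4$. Under the distribution just defined, given that all observations equal $y_0$, the event $\beta<\eta/2$ has probability at most $\sqrt\delta\le1/2$. So $\PP(\beta\ge\eta/2)\ge1/2$ under the point mass at $y_0$. There is also a distribution with $\PP(\rho_n>q_n/2)>1/2$, and under it $\PP(\beta>q_n/2)\ge1/4$. One of these two distributions proves (ii).

Finally, Markov's inequality, Lemma 2 and integration of Theorem 2 give
$$
q_n\le2\bar\rho_n\le4\sup_x\E_\eps Z_n\le4\,(35q_n+408/n).
$$
Together with (\ref{floor}), this completes the proof of (iii). \hfill$\Box$

\medskip
{\bf Proof of Theorem 3}. \emph{The upper bound.} Fix the sample $x$, and let $W$ contain each index independently with probability $1/4$. Denote its law by $\mu$. For each $W$ choose any $f_W\in\F_W$, and put
$$
K_t=\{i:f_W(x_i)>t\}\subset W,\qquad U=W\setminus K_t .
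$$
The map $W\mapsto(U,K_t)$ is injective, and $\mu(W)=\mu(U)3^{-|K_t|}$. Moreover, $K_t$ belongs to $\T_t((x_i)_{i\notin U})$, because $f_W(x_i)=0$ for $i\notin U\cup K_t$. Therefore
$$
\E(3/2)^{|K_t|}\le\sum_U\mu(U)\sum_{A\in\T_t((x_i)_{i\notin U})}2^{-|A|}\le e^{\Gamma_n(t)} .
$$
By Jensen's inequality, $\E|K_t|\le\Gamma_n(t)/\log(3/2)$. Now $nP_nf_W=\int_0^1|K_t|\,dt$, and the choice of $f_W$ was arbitrary. Lemma 2 gives the upper bound, since $4/\log(3/2)<10$.

\emph{The lower bound.} Fix $t$, $1\le m\le n$ and $y\in S^m$, and put $\Sigma=\sum_{A\in\T_t(y)}2^{-|A|}$. The sets with $|A|>4m/5$ contribute at most
$$
10^{-4m/5}\sum_{A\subset[m]}5^{|A|}=(6\cdot10^{-4/5})^m\le1,
$$
while the empty set contributes $1$. So the sets with $|A|\le4m/5$ contribute at least $\Sigma/2$. Averaging over $j$, we find $j\in[m]$ such that the family $\T=\{A\in\T_t(y):j\notin A\}$ satisfies
$$
\gamma:=\log\sum_{A\in\T}2^{-|A|}\ge\log\Sigma-\log10 .
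$$

Let $A$ be a random element of $\T$ with $\PP(A=B)=e^{-\gamma}2^{-|B|}$, and let $k=\E|A|$. Its Shannon entropy is $H(A)=\gamma+k\log2$. For $B\subset[m]$ define
$$
\pi_i(B):=\PP\bigl(i\in A\ \big|\ A\cap[i-1]=B\cap[i-1]\bigr),
$$
with the value $0$ if the condition has probability zero. Then
\begin{equation}\label{chain}
\E\sum_i\pi_i(A)=k,\qquad\E\sum_{i\in A}\log\frac1{\pi_i(A)}\le H(A),
\end{equation}
where the second relation follows from the chain rule.

We now plant $A$ among random weights. Let $\nu$ be the law of a pair $(w,\xi)$, where $10w-1$ is a standard exponential variable, $\xi\in\{0,1\}$, and $\PP(\xi=1\,|\,w)=e^{-w}$. For $a\ge1/10$ we have $\nu(\xi=1,w\ge a)=\frac{10}{11}e^{1-11a}$. Thus, with
$$
a_i(B):=\frac1{10}+\frac1{44}\log\frac1{\pi_i(B)},
$$
we have $\nu(\xi=1,w\ge a_i(B))\ge e^{-1/5}\pi_i(B)^{1/4}$. Given $A$, draw independent pairs $(w_i,\xi_i)$, $i\in[m]$. For $i\notin A$ use the law $\nu$, and for $i\in A$ use $\nu$ conditioned on $\{\xi=1,\ w\ge a_i(A)\}$. Let $O$ be the collection of these pairs, and let $A'$ be a conditionally independent copy of $A$ given $O$. Since $(A',O)$ has the law of $(A,O)$, almost surely
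\begin{equation}\label{marks}
\xi_i=1\quad\text{and}\quad w_i\ge a_i(A')\qquad\text{for all }i\in A' .
\end{equation}

We estimate the conditional entropy $H(A'|A)$ from both sides. The mutual information $I(A;O)$ is at most the mean Kullback--Leibler divergence of the law of $O$ given $A$ from $\nu^{\otimes m}$. Conditioning a measure on an event of probability $p$ produces divergence $\log(1/p)$. So (\ref{chain}) gives $I(A;O)\le k/5+H(A)/4$, and
\begin{equation}\label{entlow}
H(A'|A)\ge H(A'|A,O)=H(A|O)\ge\tfrac34H(A)-\tfrac15k\ge\tfrac34\gamma+0.3\,k .
\end{equation}

For the other side, given $A$, generate a set $B$ one coordinate at a time. Include $i$ with probability $7/8$ if $i\in A$, and with probability $\pi_i(B)/8$ if $i\notin A$. This makes sense because $\pi_i(B)$ depends only on earlier coordinates. Let $Q_A$ be the resulting law. By convexity, $-\log(1-\pi/8)\le\pi\log(8/7)$ for $\pi\in[0,1]$, so
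$$
\log\frac1{Q_A(A')}\le|A\setminus A'|\log8+\sum_{i\in A'\setminus A}\log\frac8{\pi_i(A')}+\Bigl(|A|+\sum_i\pi_i(A')\Bigr)\log\frac87 .
$$
The expectation of the left-hand side is at least $H(A'|A)$. The pair $(A,A')$ is exchangeable, so $\E|A\setminus A'|=\E|A'\setminus A|$. Using (\ref{chain}), (\ref{marks}), $\log64<4.4$ and $2\log(8/7)<0.3$, we get
$$
H(A'|A)\le\E\sum_{i\in A'\setminus A}\log\frac{64}{\pi_i(A')}+0.3\,k\le44\,\E\sum_{i\in A'\setminus A}w_i+0.3\,k .
$$
Comparison with (\ref{entlow}) yields
\begin{equation}\label{gain}
\E\sum_{i\in A'\setminus A}w_i\ge\gamma/60 .
\end{equation}

Put $\tilde w_i=w_i$ for $i\notin A$ and $\tilde w_i=0$ for $i\in A$, and let $T=\{i:\xi_i=1\}$. Given $A$ and $\tilde w$, the set $T$ contains each $i$ independently with probability $e^{-\tilde w_i}$. Define $V$ as in Lemma 1, with the weights $\tilde w$ and $y_0=y_j$. Since $A'\in\T$ and $A'\subset T$, inequality (\ref{gain}) gives $\E V\ge t\gamma/60$.

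Let $\sigma=\sum_i\tilde w_i$. On the event $\sigma\le4n$, Lemma 1 gives $\E(V\,|\,A,\tilde w)\le4n\bar\rho_n+1/5$. On its complement, $V\le\sigma\le e^{2\sigma-4n}$, and
$$
\E e^{2\sigma-4n}\le\bigl(\tfrac54e^{1/5}\bigr)^me^{-4n}\le1 .
$$
Hence $t\gamma\le240n\bar\rho_n+72$, and $t\log\Sigma\le240n\bar\rho_n+75$. This is the lower bound.

Under (\ref{norm}) we have $n\bar\rho_n\ge c$, by (\ref{floor}) and $q_n\le2\bar\rho_n$. The additive constant can therefore be absorbed, and (\ref{exact}) follows from Corollary 1(iii). \hfill$\Box$

\medskip
{\bf Proof of Proposition 1}. Take $M\ge e^\gamma$ sets as in the definition of $\gamma_n$. We may assume $\gamma\ge6$. At most one of the sets has more than $4n/5$ elements, since two such sets would be at distance less than $2n/5<s/2$. Hence some index $j$ is omitted by at least $M/10$ of the sets. Let $A$ be uniform among those that omit $j$.

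Put $w=\gamma/(2s)\le1/2$. Let $D$ be independent of $A$ and contain each index independently with probability $e^{-w}$. Let $O=A\cup D$, and let $A'$ be a conditionally independent copy of $A$ given $O$. For every possible value $B$ of $A$,
$$
\PP(O=o\,|\,A=B)\le e^{w|B|}\PP(D=o)\le e^{\gamma/2}\PP(D=o).
$$
Consequently,
$$
\PP(A'=A)\le\sum_o\max_B\PP(A=B,\,O=o)\le10e^{\gamma/2}/M\le1/2 ,
$$
and $\E|A'\setminus A|=\frac12\E|A\triangle A'|\ge s/8$. Apply Lemma 1 conditionally on $A$, with $y_0=y_j$, weight $0$ on $A$, weight $w$ off $A$, and $T=O$. This gives $\gamma/16=ws/8\le4n\bar\rho_n+1/5$. \hfill$\Box$

\medskip
{\bf Proof of Theorem 4}. (a) Generate the signs from a uniform permutation $\sigma$ of $[n]$ and an independent binomial variable $N$ with parameters $(n,1/2)$, by setting $\eps_{\sigma(k)}=-1$ exactly when $k\le N$. Let $X^*=(X_{\sigma(1)},\dots,X_{\sigma(m)})$, and let $\rho^*$ be the supremum of $P_nf$ over the functions that vanish on $X^*$. Then $Z_n\le\rho^*$ unless $N<m$, which has probability at most $e^{-n/8}$.

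Given the sample, $X^*$ is distributed as $m$ independent draws from $P_n$, conditioned on the drawn indices being distinct. This condition has probability at least $1-m^2/(2n)\ge1/2$. Validity of $\beta$ at the distribution $P_n$ gives $\PP(\rho^*>\beta(X^*))\le2\delta$. Unconditionally, $X^*$ is an independent sample from $P$, and (a) follows.

(b) We use moment matching, as in lower bounds for estimating the support size \cite{RRSS}. Fix an integer $L>2/(2-\alpha)$. For $M\ge2$ and $j\in[L]$ put
$$
a_j=M^j,\qquad\ell_j=\prod_{i\ne j}\frac{a_i}{a_i-a_j}.
$$
By Lagrange's formula, $p(0)=\sum_j\ell_jp(a_j)$ for polynomials $p$ of degree less than $L$. Let $\nu_0$ and $\nu_1$ be the probability measures proportional to $\delta_0+\sum_j\ell_j^-\delta_{a_j}$ and $\sum_j\ell_j^+\delta_{a_j}$, where $\delta_a$ is the point mass at $a$ and $\ell^\pm$ are the positive and negative parts. They have the same moments of orders less than $L$. We have $\ell_1>0$, and $\ell_j\to0$ for $j\ge2$ as $M\to\infty$. So we can fix $M$ with $\nu_0(\{0\})\ge1-\eta$. All limits below are taken as $m\to\infty$, and they are uniform in $\beta$.

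Let $d=\lfloor(\eta m/10)^2\rfloor$, and let $\F$ consist of the indicators of the subsets of $[0,1]$ with at most $d$ points. For $\nu\in\{\nu_0,\nu_1\}$ define a random measure $\Lambda$ on $[0,1]$. Start with $\nu(\{0\})$ times Lebesgue measure. Then, independently for each $j$, add atoms of mass $a_j/d$ at the points of a Poisson process of rate $d\nu(\{a_j\})/a_j$. The mass of the atoms tends to $1-\nu(\{0\})$ in probability, so the total mass tends to $1$. Let $P$ be the normalization of $\Lambda$, defined arbitrarily if $\Lambda=0$.

Put $N=\lceil m^\alpha\rceil$ and $s=2N/d=O(m^{\alpha-2})$. Given $\Lambda$, consider a Poisson process with intensity $2N\Lambda$. With probability tending to one it has at least $N$ points, and in random order these form an independent sample from $P$. After averaging over $\Lambda$, the points of multiplicities $k=1,2,\dots$ form independent homogeneous Poisson processes with rates
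$$
\lambda_k(\nu)=\frac{2N}{k!}\int(sa)^{k-1}e^{-sa}\,\nu(da).
$$
Expanding the exponential and cancelling the equal moments, we obtain
$$
\sum_k|\lambda_k(\nu_0)-\lambda_k(\nu_1)|\le2N\sum_{l\ge L}\frac{(2sa_L)^l}{l!}=O(Ns^L)\to0 .
$$
The left-hand side bounds the total variation distance between the two point processes. Hence the averaged laws of $n\le N$ observations under $\nu_0$ and $\nu_1$ are at total variation distance $o(1)$.

Under $\nu_1$ the measure $P$ is purely atomic, and its number of atoms is Poisson with mean at most $d/2$. With probability tending to one there are at most $d$ atoms, and the observed ones have total mass $O(N/d)=o(1)$. On this event $\rho_n>1/2$. Validity therefore gives $\PP(\beta>1/2)\ge9/10-o(1)$ on average under $\nu_1$, and hence also under $\nu_0$. So for large $m$ there is a realization $P$ under $\nu_0$ such that $\PP(\beta>1/2)\ge4/5$ and its set of atoms $\theta$ has $P(\theta)\le3\eta/2$.

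Define $\beta'=5\eta$ if at most $2\eta m$ of the $m$ observations fall in $\theta$ and the remaining ones are distinct. Otherwise put $\beta'=1$. By Chebyshev's inequality, $\beta'=5\eta$ with probability $1-o(1)$ under $P$.

It remains to check that $\beta'$ is valid at every distribution $Q$. This is clear if all sets with at most $d$ points have $Q$-measure at most $5\eta$. If not, there are two cases.
\begin{itemize}
\item If $Q(\theta)>3\eta$, then $\beta'=1$ with probability $1-o(1)$.
\item Otherwise $Q(B)>2\eta$ for some $B$ disjoint from $\theta$ with $|B|\le d$. With probability $1-o(1)$, the number $k$ of observations in $B$ is at least $\eta m\ge10\sqrt d$. By Maclaurin's inequality, $k$ independent draws from a law on $d$ points are most likely to be distinct when the law is uniform. So they are distinct with probability at most $e^{-k(k-1)/(2d)}\le e^{-45}$.
\end{itemize}
The error terms are uniform in $Q$ by Chebyshev's inequality. Thus $\beta'$ is $\frac1{10}$-valid for large $m$. \hfill$\Box$

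\end{document}
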